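\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\n}{\mathbf{n}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{Fluctuations of fast information erasure and extension of Landauer's bound to the work distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An underdamped memory warms up when it is erased quickly, and the mean work then exceeds Landauer's bound. We determine what this warming imposes on the distribution of the work, whatever the protocol. For a bit stored in a double harmonic well, we bound the cumulant generating function of the work by an explicit function of the duration counted in damping times. The bound holds at any damping and for arbitrary driving potentials, and a one-parameter family of protocols attains it in the limit of weak damping and high barrier. It fixes the least mean work, and reveals an exponential tail that no driving can remove. For a register of many bits, we obtain the exact optimal exponents of the probability to exceed an energy budget and of the probability to erase below the least mean cost. Interactions between the bits improve neither.
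\end{abstract}

\maketitle

Resetting one bit in a bath at temperature $T_0$ costs on average at least $k_BT_0\ln2$. This is Landauer's bound (LB)~\cite{Landauer}, which slow experiments reach accurately~\cite{Berut,Dago21}. For overdamped memories, the least overhead of a finite-time erasure follows from optimal transport~\cite{Aurell,Proesmans}. For underdamped ones, Dago and Bellon~\cite{DB} identified another source of loss: the memory warms up, and the mean compression work rises from LB to the adiabatic value $k_BT_0$~\cite{DB,PNAS}. Their model gives the mean energy exchanges of one protocol, assuming a Boltzmann-like distribution. General inequalities on the mean entropy production~\cite{DechantSakurai,Ciampini} and numerically learned protocols~\cite{Barros24,Barros26} are also available, but leave the optimum open. Less is known about fluctuations, although in a fast erasure they are as large as the mean. The Jarzynski equality limits the probability of erasing below LB~\cite{Jarzynski,Dillenschneider} without reference to the duration, and the finite-time optimizations of Refs.~\cite{Solon,Miller} concern overdamped or discrete systems. In this Letter we prove a finite-time bound on the work statistics of an inertial memory, valid for every protocol, and show that it is optimal at weak damping.

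We consider the memory of Ref.~\cite{DB}, an oscillator of mass $m$, stiffness $k=m\omega_0^2$ and quality factor $Q$, and use units where $m=k=k_BT_0=1$. It starts at equilibrium in the double well $U_1=\frac12(|x|-X)^2$, with barrier $\Delta U=X^2/2$. An erasure is any driving $U(x,t)$ that ends, after a total time $\tau$, in the single well $U_2=\frac12(x+X)^2$ of state 0. Final equilibrium is not required. Since $U_1=U_2$ for $x<0$, restoring the second well costs nothing on a successful trajectory. The partition functions of the two potentials are
\begin{equation}
Z_1(\beta)=\frac{2\pi}{\beta}V(\beta),\qquad Z_2(\beta)=\frac{2\pi}{\beta},\qquad V(\beta)=1+\erf\sqrt{\beta\Delta U}. \label{Z}
\end{equation}
We treat at once $N\ge1$ such memories, which may interact in any way during the protocol. The state $z=(x,v)\in\mathbb R^{2N}$ obeys
\begin{equation}
dx=v\,dt,\qquad dv=-(\nabla U+\gamma v)\,dt+\sqrt{2\gamma}\,dB, \label{Langevin}
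\end{equation}
with $\gamma=1/Q$ and $B$ a Brownian motion. The mild regularity conditions on $U$ are given in section~\ref{S-identities} of the Suppl. Mat. The duration will enter only through $g=\gamma\tau$, which is $\omega_0\tau/Q$ in physical units.

By It\^o's formula, the energy $E=\frac12|v|^2+U$, the work $\W=\int\partial_tU\,dt$ and the heat $\Q$ satisfy
\begin{equation}
E_\tau-E_0=\W-\Q,\qquad \Q=D-M-Ng, \label{balance}
\end{equation}
where $D=\gamma\int_0^\tau|v|^2dt$ and $M=\sqrt{2\gamma}\int_0^\tau v\cdot dB$.

Our main result concerns the generating function $\langle e^{\lambda\W}\rangle$, which weights expensive trajectories for $\lambda>0$ and cheap ones for $\lambda<0$. Let $\theta>1$ solve
\begin{equation}
\ln\frac{2}{\theta^2}=g(1-\mu)\Big(1-\frac1\theta\Big),\qquad
\mu=\lambda(\theta-1),\qquad \beta=1-\lambda(\theta^2-1)>0. \label{theta}
\end{equation}
A solution exists, and is unique, exactly when $\lambda<\lambda_c$ (section~\ref{S-theta}), where
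\begin{equation}
\frac1{\lambda_c}=\theta_c^2-1,\qquad \ln\frac{2}{\theta_c^2}=g\,\frac{\theta_c-1}{\theta_c+1}. \label{lambdac}
\end{equation}
Define
\begin{equation}
\Phi(\lambda)=\lambda g(\theta-1)-\ln\big[1-\lambda(\theta^2-1)\big]. \label{Phi}
\end{equation}
Then every protocol, for every $Q$, $N$ and $\Delta U$, satisfies
\begin{subequations}\label{main}
\begin{align}
\frac1N\ln\langle e^{\lambda\W}\rangle&\ge\Phi(\lambda)-\frac{1+\lambda}{\beta}\,e^{-\beta\Delta U}, & 0&<\lambda<\lambda_c, \label{main+}\\
\frac1N\ln\langle e^{\lambda\W}\rangle&\le\Phi(\lambda)+e^{-\Delta U}, & -1&<\lambda<0. \label{main-}
\end{align}
\end{subequations}
Conversely, for each $g$ and each such $\lambda$, an explicit protocol reaches $\Phi(\lambda)$ when $Q\to\infty$ and then $\Delta U\to\infty$.

The single-particle gas of Ref.~\cite{DB} gives a simple reading of these formulas. At $\lambda=0$, the gas is held at temperature $\theta$, so that it releases the heat $g(\theta-1)$ and the entropy $g(1-1/\theta)$. A last adiabatic compression leaves it at temperature $\theta^2$. Equation~\eqref{theta} states that the released entropy and the stored entropy $\ln\theta^2$ add up to $\ln2$. For $\lambda>0$, the dominant trajectories start hot, at temperature $1/\beta$, and are pushed by the noise as if the friction were multiplied by $1-2\mu$. The proof uses this picture only to choose its parameters, and assumes nothing about the actual distribution.

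We first derive the bound. Let $\rho$ be the initial density, and $f_1$, $f_2$ two normalized densities. For real $\mu$ and $\nu$, introduce
\begin{subequations}\label{weights}
\begin{align}
A&=\frac{f_1(z_0)}{\rho(z_0)}\,e^{\mu M-\mu^2D}, & \langle A\rangle&=1,\\
\hat A&=\frac{f_2(z_\tau)}{\rho(z_0)}\,e^{\nu M-\nu^2D+(2\nu-1)Ng}, & \langle\hat A\rangle&\le1.
\end{align}
\end{subequations}
The first average is the normalization of a dynamics with friction $(1-2\mu)\gamma$. The second follows from Liouville's formula for a dynamics with friction $(1-2\nu)\gamma$ (section~\ref{S-identities}). They extend, in the spirit of Ref.~\cite{Chetrite}, the fluctuation theorems of Rosinberg, Tarjus and Munakata~\cite{Rosinberg} ($\mu=1$) and of Seifert~\cite{Seifert} ($\nu=1$).

The two weights can be combined so that only the work remains. Take $\lambda>-1$ and any $\theta>1$ with $\beta>0$, where $\mu$ and $\beta$ are defined as in Eq.~\eqref{theta}. Set
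\begin{equation}
\nu=\frac{1-\mu}{\theta},\qquad r=\frac{\lambda\theta^2}{\beta},\qquad 1+r=\frac{1+\lambda}{\beta}.
\end{equation}
Since $\beta=1-\mu(1+\theta)$, we have $\nu-\mu=\beta/\theta$, and so $r(\nu-\mu)=\lambda\theta=\lambda+\mu$. It follows that
\begin{equation}
(1+r)\mu-r\nu=-\lambda,\qquad
(1+r)\mu^2-r\nu^2=\mu^2-\lambda\theta(\mu+\nu)=-\lambda. \label{algebra}
\end{equation}
Let $f_1$ be the Boltzmann density of the initial potential at inverse temperature $\beta$, and $f_2$ that of the final potential at inverse temperature $\beta/\theta^2$. The random part of $(1+r)\ln A-r\ln\hat A$ is then $\lambda(E_\tau-E_0+D-M)=\lambda(\W+Ng)$. On each trajectory, therefore,
\begin{equation}
e^{\lambda\W-N\Lambda}=A^{1+r}\hat A^{-r}, \label{identity}
\end{equation}
with
\begin{align}
\Lambda&=(1+r)\ln Z_1(\beta)-r\ln Z_2(\beta/\theta^2)-\ln Z_1(1)+g\,[r(2\nu-1)-\lambda]\nonumber\\
&=g\mu-\ln\beta+rF+\epsilon(1)-(1+r)\epsilon(\beta). \label{Lambda}
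\end{align}
The second line uses Eqs.~\eqref{Z} and \eqref{algebra}, with $F=\ln(2/\theta^2)-g(1-\mu-\nu)$ and $\epsilon(\beta)=\ln[2/V(\beta)]$.

For $-1<\lambda<0$, the exponents $1+r$ and $-r$ are positive and sum to one, so H\"older's inequality gives $\langle e^{\lambda\W}\rangle\le e^{N\Lambda}$. For $\lambda>0$ we have $r>0$, and it gives
\begin{equation}
1=\langle A\rangle\le\langle e^{\lambda\W-N\Lambda}\rangle^{1/(1+r)}\langle\hat A\rangle^{r/(1+r)},
\end{equation}
hence $\langle e^{\lambda\W}\rangle\ge e^{N\Lambda}$. Equation~\eqref{theta} is the condition $F=0$, and $0\le\epsilon(\beta)\le\erfc\sqrt{\beta\Delta U}\le e^{-\beta\Delta U}$. This proves Eqs.~\eqref{main}. The gap in the bound has the form of a R\'enyi divergence, as in Ref.~\cite{Wei}, but between two auxiliary processes with different frictions.

We now construct the protocol that saturates the bound. It has five steps:
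\begin{enumerate}
\item Merge the wells at constant speed, as in Ref.~\cite{DB}.
\item Lower the frequency $\omega$ of the single well from $1$ to $\theta/2$.
\item Raise $\omega$ exponentially in time from $\theta/2$ to $1/\theta$.
\item Bring $\omega$ back to $1$.
\item Translate the well to $-X$.
\end{enumerate}
Step 3 takes almost all the available time. The others each last a time $t_a$, with $1\ll t_a\ll Q$. The stiffness stays between $k/4$ and $k$. The doubling of the energy in step 1 was described in Ref.~\cite{PNAS}, and exponential ramps and their work statistics are known from weakly damped traps and engines~\cite{DKL,Salazar,Chen}. In section~\ref{S-saturation} we prove that this sequence gives $\langle e^{\lambda\W}\rangle\to e^{g\mu}/\beta=e^{\Phi}$, with a vanishing failure probability.

A first consequence is the least mean work per bit. The derivative of $\Phi$ is
\begin{equation}
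w(\lambda)=\Phi'(\lambda)=\frac{\theta^2-1+\theta\ln(2/\theta^2)}{\beta}, \label{w}
\end{equation}
and Jensen's inequality with $\lambda\to0^-$ in Eq.~\eqref{Lambda} gives $\langle\W\rangle/N\ge w(0)-O(\sqrt{\Delta U}e^{-\Delta U})$. As $g$ increases, $w(0)$ decreases from $1$ to $\ln2$. It provides the crossover between the adiabatic and isothermal costs, which the estimate of Ref.~\cite{Barros26} joins by a step. For $g\to0$, $\Phi\to-\ln(1-\lambda)$, which describes an exponential law of mean $k_BT_0$. For $g\gg1$, $\Phi\simeq\lambda\ln2+\lambda(1+\lambda)(\ln2)^2/g$.

A second consequence is an unavoidable tail. For $0<\lambda<\lambda_c$, our protocol satisfies $P(\W>w)\le Ce^{-\lambda w}$ for all $w$, with $C$ bounded as $\Delta U\to\infty$. For $\lambda>\lambda_c$ no family of protocols does, because $\langle e^{\lambda\W}\rangle$ then grows at least exponentially with the barrier (section~\ref{S-theta}). In this sense $k_BT_0/\lambda_c$ is the smallest possible energy scale of the tail. It equals $k_BT_0$ for adiabatic erasures, and decreases only as $4k_BT_0\ln2/g$ for slow ones.

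For a large register, we can optimize the probabilities themselves. The function $w(\lambda)$ increases from a value below $\ln2$ at $\lambda=-1$ to infinity at $\lambda_c$. With $w=w(\lambda)$, let
\begin{equation}
I(w)=\lambda w-\Phi=\frac1\beta-1+\ln\beta+\frac{g\mu^2\theta}{\beta}. \label{I}
\end{equation}
In section~\ref{S-register} we prove that
\begin{subequations}\label{LD}
\begin{align}
\inf P(\W>Nw)&\asymp e^{-NI(w)}, & w&>w(0), \label{LD+}\\
\sup P(\W\le Nw)&\asymp e^{-NI(w)}, & w(-1)<w&<w(0). \label{LD-}
\end{align}
\end{subequations}
The extrema run over all protocols and all $Q$ at fixed $g$. The symbol $\asymp$ means that the upper and lower limits of $-N^{-1}\ln P$ as $N\to\infty$ both tend to $I(w)$ as $\Delta U\to\infty$. Equation~\eqref{LD+} gives the least risk of exceeding an energy budget, and Eq.~\eqref{LD-} the best chance of paying less than the least mean cost. Both are reached by driving the bits independently. Collective protocols, which help in other models of dissipation~\cite{Rolandi}, give no advantage here.

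As an illustration, the fast merging stage of Ref.~\cite{DB} has $Q=10$, $\omega_0/2\pi=1270$~Hz and lasts $5$~ms, so that $g\simeq4$. The bounds apply to this stage alone, since they do not involve the position of the final well. Our formulas give $w(0)\simeq0.78$, to be compared with the compression work $1.35\ln2\simeq0.94$ estimated in that reference. They also give $1/\lambda_c\simeq0.41$ and $I(\ln2)\simeq0.020$. By Eq.~\eqref{main-} and Markov's inequality, no protocol of that duration erases a thousand such bits within LB with a probability above about $e^{-20}$.

In conclusion, the heating of an underdamped memory constrains both tails of the work distribution, and a single function $\Phi$ quantifies the constraint. The bounds hold at any damping and require no ansatz. Their optimality is established only for weak damping and a high barrier: at moderate $Q$, viscous drag adds a cost that $\Phi$ does not contain, and the exact optimal fluctuations remain to be found. The saturating protocol requires only a tunable stiffness in addition to the controls of Ref.~\cite{DB}.

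\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\large\bf Supplemental material}
\end{center}

\section{Fluctuation identities}\label{S-identities}

The potential may jump at finitely many instants, including $0$ and $\tau$. Each jump adds the corresponding change of $U$ to the work. Between jumps, we assume that $U$ is locally Lipschitz in $(x,t)$ and that
\begin{equation}
U\ge-C(1+|x|^2),\qquad |\partial_tU|\le C(1+|x|^2+|U|).
\end{equation}
The constant $C$ may depend on the protocol and appears in no result. The law of $x_t$ has a density, so the points where $U$ is not differentiable do not contribute to Eq.~\eqref{balance}.

Let $h(v)$ be a smooth vector field with bounded derivatives, and add the force $2\gamma h$ to Eq.~\eqref{Langevin}. The function $L=E+(C+1)(1+|x|^2)$ is at least $1+|x|^2+|v|^2/2$, and its drift is at most a constant times $L$. The modified process therefore does not explode. By Girsanov's theorem, its law for a given $z_0$ has the density
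\begin{equation}
\mathcal E[h]=\exp\Big(\sqrt{2\gamma}\int_0^\tau h\cdot dB-\gamma\int_0^\tau|h|^2dt\Big)
\end{equation}
with respect to the original one. For two such fields, define
\begin{equation}
A=\frac{f_1(z_0)}{\rho(z_0)}\mathcal E[h],\qquad
\hat A=\frac{f_2(z_\tau)}{\rho(z_0)}\mathcal E[\hat h]\,\mathcal J,\qquad
\mathcal J=\exp\Big(2\gamma\int_0^\tau\nabla_v\cdot\hat h\,dt-Ng\Big). \label{general}
\end{equation}
Then $\langle A\rangle=1$, and
\begin{equation}
\langle\hat A\rangle=\int dz_0\,\big\langle f_2(z_\tau)\mathcal J\big\rangle_{z_0,\hat h}, \label{hatA}
\end{equation}
where the last average follows the dynamics modified by $\hat h$ and started at $z_0$.

Suppose first that $-\nabla U$ is replaced by a smooth force of compact support. The noise is additive, so for each realization the map $z_0\mapsto z_\tau$ is a diffeomorphism, whose Jacobian is $\mathcal J$ by Liouville's formula. A change of variables shows that the right side of Eq.~\eqref{hatA} equals $\int f_2=1$.

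In general, restrict Eq.~\eqref{hatA} to paths that stay in a given ball. Approximate $-\nabla U$ almost everywhere on this ball by uniformly bounded smooth forces of compact support. Their Girsanov weights, taken with respect to the process with $U=0$, converge in probability on these paths. Fatou's lemma bounds the restricted integral by $1$, and letting the ball grow gives $\langle\hat A\rangle\le1$. Equations~\eqref{weights} are the case $h=\mu v$, $\hat h=\nu v$.

\section{Optimal temperature and critical exponent}\label{S-theta}

Since $1-\mu=(\theta+\beta)/(\theta+1)$, we have
\begin{equation}
F=\ln\frac2{\theta^2}-g\,\frac{(\theta+\beta)(\theta-1)}{\theta(\theta+1)}, \label{F}
\end{equation}
and $F=0$ is equivalent to
\begin{equation}
\beta=\frac{\theta(\theta+1)}{g(\theta-1)}\ln\frac2{\theta^2}-\theta,\qquad
\lambda=\frac{1-\beta}{\theta^2-1}. \label{param}
\end{equation}
On $(1,\sqrt2)$, both $\theta(\theta+1)/(\theta-1)$ and $\ln(2/\theta^2)$ are positive and decreasing. Thus $\beta$ decreases from $+\infty$, vanishes at $\theta_c<\sqrt2$, and is negative for all larger $\theta$. Differentiating Eq.~\eqref{theta} gives
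\begin{equation}
\frac{d\theta}{d\lambda}=\frac{g\theta(\theta-1)^2}{2\theta+g\beta}>0.
\end{equation}
Hence $\theta\mapsto\lambda$ is an increasing bijection from $(1,\theta_c)$ onto $(-\infty,\lambda_c)$. Moreover,
\begin{equation}
\Phi'=g(\theta-1)+\frac{\theta^2-1}{\beta}+\lambda\Big(g+\frac{2\theta}\beta\Big)\frac{d\theta}{d\lambda}
=\frac{\theta^2-1+g(\theta-1)(1-\mu)}{\beta}, \label{w2}
\end{equation}
which gives Eqs.~\eqref{w} and \eqref{I}. The numerator of Eq.~\eqref{w} has derivative $2(\theta-1)+\ln(2/\theta^2)>0$ with respect to $\theta$. So $w$ increases with $\lambda$, and it diverges at $\lambda_c$. At $\lambda=-1$ we have $\beta=\theta^2$ and $w=1-\theta^{-2}+\theta^{-1}\ln(2/\theta^2)<\ln2$.

Now fix $\lambda>\lambda_c$. The inequality $\langle e^{\lambda\W}\rangle\ge e^{N\Lambda}$ holds for every $\theta>1$ with $\beta>0$. When $\beta\to0$, we have $\theta^2\to1+1/\lambda<\theta_c^2$, so Eq.~\eqref{F} tends to a limit $F_0>0$. Choose $K$ with $e^{-K}<F_0$, and take $\beta=K/\Delta U$. Equation~\eqref{Lambda} gives
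\begin{equation}
\liminf_{\Delta U\to\infty}\frac{\Lambda}{\Delta U}\ge\frac{1+\lambda}{K}\big(F_0-e^{-K}\big)>0.
\end{equation}
A tail estimate $P(\W>w)\le Ce^{-\lambda'w}$ with $\lambda'>\lambda_c$ and bounded $C$ would keep the moments of order $\lambda\in(\lambda_c,\lambda')$ bounded. It is therefore impossible.

\section{Saturation of the bound}\label{S-saturation}

Take $N=1$, $-1<\lambda<\lambda_c$, and $\theta$ from Eq.~\eqref{theta}. Steps 1, 2, 4 and 5 are linear ramps of duration $t_a$. We let $\gamma\to0$ at fixed $g$, then $t_a\to\infty$, then $X\to\infty$.

Let $G(z)$ be the average of the exponential of $\lambda$ times the remaining work, given the present state $z$. We write $G\simeq e^{\alpha E+\ell}$ if, for every $\eta>0$, the estimate $|\ln G-\alpha E-\ell|\le\eta(1+E)$ holds on the whole phase space for $t_a$ large enough and then $\gamma$ small enough. We propagate $G$ backward from $G=1$ at time $\tau$. This propagation preserves inequalities.

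\subsection{Short harmonic steps}

In steps 2, 4 and 5 the dynamics is linear and the power is a polynomial of degree at most two. The exponential of a quadratic polynomial thus propagates into a function of the same form. Its coefficients obey a Riccati equation whose nonlinear term is proportional to $\gamma$. At fixed $t_a$ they converge to their frictionless values.

Without friction, the work is $E_{\rm end}-E$, and $E_{\rm end}$ is a quadratic polynomial of the starting point. By the adiabatic theorem for the harmonic oscillator, its coefficients tend as $t_a\to\infty$ to those of $\kappa E$, with $\kappa$ the ratio of final to initial frequency. Going backward through such a step therefore leaves $\ell$ unchanged and maps
\begin{equation}
\alpha\mapsto\kappa(\alpha+\lambda)-\lambda. \label{map}
\end{equation}
Steps 5 ($\kappa=1$) and 4 ($\kappa=\theta$) give $G\simeq e^{\mu E}$ at the end of step 3.

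\subsection{Slow compression}

In step 3, $\dot\omega/\omega=\gamma s+O(\gamma^2)$ with $s=g^{-1}\ln(2/\theta^2)=(1-\mu)(1-1/\theta)$. Consider $S=\alpha E+\ell+\gamma qxv$, where $\alpha$ and $\ell$ are smooth functions of $\gamma t$ and $2q=s(\alpha+\lambda)+\alpha-\alpha^2$. It\^o's formula gives
\begin{equation}
d(\lambda\W+S)=\sqrt{2\gamma}\,\partial_vS\,dB-\gamma(\partial_vS)^2dt+\mathcal R\,dt. \label{ItoS}
\end{equation}
With primes for derivatives with respect to $\gamma t$, and up to $O(\gamma^2)(1+E)$,
\begin{align}
\mathcal R&=\gamma\big[\alpha'E+\ell'+\alpha+s(\alpha+\lambda)\omega^2x^2+(\alpha^2-\alpha)v^2+q(v^2-\omega^2x^2)\big]\nonumber\\
&=\gamma\big[\big(\alpha'+p(\alpha)\big)E+\ell'+\alpha\big],
\end{align}
where $p(\alpha)=\alpha^2-\alpha+s(\alpha+\lambda)$. Since $s(\mu+\lambda)=s\lambda\theta=\mu(1-\mu)$, we have $p(\mu)=0$.

Solve $\alpha'=-p(\alpha)\mp\eta$ and $\ell'=-\alpha\mp\eta$ backward from $\alpha=\mu\pm2\eta$ and $\ell=\pm2\eta$. With the upper signs and $\gamma$ small, $\mathcal R\le0$, and $S\ge\ln G$ at the end of the step. The first two terms of Eq.~\eqref{ItoS} exponentiate to a martingale, because $\partial_vS$ is linear in $z$. Hence $G\le e^S$ at the start of the step. The lower signs give the opposite inequality. Both solutions stay within $O(\eta)$ of $\alpha=\mu$, so $G\simeq e^{\mu E+g\mu}$ at the start of step 3.

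Equation~\eqref{map} with $\kappa=\theta/2$ then gives, at the end of step 1,
\begin{equation}
G\simeq e^{\alpha_1E+g\mu},\qquad \alpha_1=\lambda\Big(\frac{\theta^2}2-1\Big)<\frac12.
\end{equation}

\subsection{Merging of the wells}

Here $U=\frac12(|x|-a)^2$, with $a=X-ut$ and $u=X/t_a$. Let $\W_1$ be the work of this step and $E_1$ its final energy. We need the limit of the average of $\exp[\lambda\W_1+(\alpha_1\pm\eta)E_1]$, with $\alpha_1+\eta\le\frac12$.

We first check uniform integrability. For $R=\sqrt{2E+1}$ we have $|\partial_tU|\le uR$, so that
\begin{equation}
dR\le(u+\gamma)\,dt+\sqrt{2\gamma}\,(v/R)\,dB.
\end{equation}
The maximum $R_*$ of $R$ over the step is thus at most $R_0+X+\gamma t_a+Y$, where $P(Y>y\,|\,z_0)\le e^{-y^2/4\gamma t_a}$. Also $|\W_1|\le XR_*$. The quantity to average is then at most $\exp(|\lambda|XR_*+R_*^2/4)$. At fixed $X$, its power $3/2$ has a bounded mean for small $\gamma t_a$, because $E_0$ has exponential moments of all orders below $1$. We may therefore take the limits $\gamma\to0$, $t_a\to\infty$ and $\eta\to0$ inside the average.

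For almost every $z_0$, the frictionless trajectory passes through $x=0$ finitely many times, each time at nonzero speed. The noisy trajectory converges to it in probability as $\gamma\to0$. It remains to find $E_1$ on this trajectory as $u\to0$.

Let $\xi=|x|-a$ and $e=(\xi^2+\dot\xi^2)/2$, so that $e=E+O(u)$. Between passages, $e$ is constant. At a passage with speed $c$, $\dot\xi$ jumps from $u-c$ to $u+c$, and $e$ increases by $2uc$. Let $\Omega(e,a)$ be the area of the part $\xi\ge-a$ of the disc $\xi^2+\dot\xi^2\le2e$. Its derivatives
\begin{equation}
\partial_e\Omega=\pi+2\arcsin\min\Big(1,\frac a{\sqrt{2e}}\Big),\qquad
\partial_a\Omega=2\sqrt{\max(0,2e-a^2)}
\end{equation}
are uniformly continuous on the range visited, where $e$ is bounded and bounded away from zero.

Consider two consecutive passages at $a$ and $a'$, with the value $e$ between them. They are separated by the time
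\begin{equation}
\pi+\arcsin\frac{a}{\sqrt{2e}}+\arcsin\frac{a'}{\sqrt{2e}}=\partial_e\Omega+o(1),
\end{equation}
and the second has speed $u+\sqrt{2e-a'^2}=\frac12\partial_a\Omega+o(1)$. From one to the next, $a$ changes by $-u\,\partial_e\Omega+o(u)$ and $e$ by $u\,\partial_a\Omega+o(u)$. So $\Omega$ changes by $o(u)$, uniformly. There are $O(1/u)$ passages. Before the first one and after the last one, $\partial_a\Omega$ is nonzero for a time at most $2\pi$, which contributes $O(u)$.

The area is therefore conserved in the limit. Since $\Omega(e,0)=\pi e$, we get $E_1=\Omega(E_0,X)/\pi$. In particular $E_0\le E_1\le2E_0$, with $E_1=2E_0$ when $E_0\le\Delta U$. Using $\W_1=E_1-E_0$,
\begin{equation}
\langle e^{\lambda\W}\rangle\to e^{g\mu}\big\langle e^{\lambda(\theta^2E_1/2-E_0)}\big\rangle.
\end{equation}
The density of $E_0$ is at most $2e^{-E_0}$, and tends to $e^{-E_0}$ as $X\to\infty$. The exponent in the average is at most $(1-\beta)E_0$ for $\lambda>0$, and at most $E_0/2$ for $-1<\lambda\le0$. Dominated convergence gives the limit $e^{g\mu}/\beta=e^{\Phi}$.

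Finally, in these limits the short steps multiply the mean energy by at most $2$. In step 3, $d\langle E\rangle/dt\le2(\dot\omega/\omega)\langle E\rangle+\gamma$. Hence $\langle E_\tau\rangle$ is bounded independently of $X$. The probability of ending at $x>0$, or with an energy above the barrier, is at most $\langle E_\tau\rangle/\Delta U$, which tends to zero.

\section{Large deviations of a register}\label{S-register}

\subsection{Bounds that follow from the generating function}

Markov's inequality and Eq.~\eqref{main-} give $P(\W\le Nw)\le\exp[-N(I(w)-e^{-\Delta U})]$ for every protocol. This is the upper bound in Eq.~\eqref{LD-}. For $\lambda>0$, Markov's inequality applied to $N$ independent copies of the protocol of section~\ref{S-saturation} gives the upper bound in Eq.~\eqref{LD+}.

For $-1<\lambda<0$, let $\phi$ be the cumulant generating function of the one-bit protocol built for this $\lambda$. It is convex, lies below $\Phi+e^{-\Delta U}$ on $(-1,0)$, and satisfies $\phi(\lambda)\to\Phi(\lambda)$. Comparing difference quotients on both sides of $\lambda$ gives $\phi'(\lambda)\to w(\lambda)$. By Cram\'er's theorem~\cite{DZ}, the work per bit of $N$ independent copies falls in any fixed neighborhood of $\phi'(\lambda)$ with probability at least $\exp\{-N[\lambda\phi'(\lambda)-\phi(\lambda)+o(1)]\}$. Applying this to a slightly smaller $\lambda$, and using the continuity of $I$, completes the proof of Eq.~\eqref{LD-}.

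\subsection{Lower bound on the risk of exceeding the budget}

This bound does not follow from Eq.~\eqref{main+}, because the generating function of an interacting register could be dominated by much rarer events. We use a change of measure, as for the sphere-packing bound of information theory~\cite{CK}. Its auxiliary force has bounded magnitude, so that its cost in probability is controlled for every protocol.

Fix $0<\lambda<\lambda_c$, so that $0<\mu<\nu$ and $\mu<1$, and fix a small $\delta>0$. Set
\begin{equation}
\sigma=\sqrt{|v|^2/N+\delta},\qquad \n=v/\sigma,\qquad \sigma_*^2=\frac\theta\beta=\frac1{\nu-\mu},\qquad y=\frac{\sigma}{\sigma_*}.
\end{equation}
For $N\ge1/\delta$,
\begin{equation}
|\n|^2\le N,\qquad v\cdot\n\le N\sigma,\qquad \nabla_v\cdot\n\ge\frac{N-1}{\sigma}\ge\frac{(1-\delta)N}{\sigma}. \label{nbounds}
\end{equation}
Use Eq.~\eqref{general} with $h=\mu\sigma_*\n$, $\hat h=\nu\sigma_*\n$, and the densities $f_1$, $f_2$ of the Letter. Under the probability $\tilde P=AP$, the initial state has density $f_1$, and $\tilde B=B-\sqrt{2\gamma}\int h\,dt$ is a Brownian motion. Define $J=\sqrt{2\gamma}\int\n\cdot d\tilde B$ and $\tilde M=\sqrt{2\gamma}\int v\cdot d\tilde B$. The four events
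\begin{equation}
\Big|\frac{E_0}N+\partial_\beta\ln Z_1(\beta)\Big|\le\delta,\qquad |J|\le N\delta,\qquad
\tilde M\le\delta(D+N),\qquad \frac{\hat A}A\le e^{N\delta} \label{events}
\end{equation}
have $\tilde P$-probabilities that tend to $1$ as $N\to\infty$, uniformly in the protocol and in $Q$. The first is the law of large numbers, and the second holds because $J$ has variance at most $2Ng$. The last two follow from Markov's inequality, since $e^{\delta\tilde M-\delta^2D}$ and $\hat A/A$ have $\tilde P$-mean at most $1$.

We work on the intersection of these events. We write $o(1)$ for terms that vanish as $\delta\to0$ and $\Delta U\to\infty$, uniformly in $N$, in $Q$ and in the protocol. For instance, $E_0/N=1/\beta+o(1)$. First,
\begin{align}
\ln A&=(1-\beta)E_0+N\ln\frac{Z_1(1)}{Z_1(\beta)}+\mu\sigma_*J+\gamma\mu^2\sigma_*^2\int|\n|^2dt\nonumber\\
&\le N[I(w)+o(1)], \label{cost}
\end{align}
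by Eq.~\eqref{I}. Next,
\begin{align}
\ln\frac{\hat A}A={}&\beta E_0-\frac{\beta}{\theta^2}E_\tau+N\ln\frac{V(\beta)}{\theta^2}+(\nu-\mu)\sigma_*J\nonumber\\
&-\gamma(\nu-\mu)\int|\n|^2dt+2\gamma\nu\sigma_*\int\nabla_v\cdot\n\,dt-Ng.
\end{align}
The left side is at most $N\delta$. With Eq.~\eqref{nbounds}, $\ln(2/\theta^2)=g(1-\mu-\nu)$ and $\nu\theta=1-\mu$, this bounds the final energy from below:
\begin{equation}
\frac{E_\tau}N\ge\frac{\theta^2}\beta+\frac{2\theta(1-\mu)}{\beta}\,\gamma\int_0^\tau\Big(\frac{1-\delta}{y}-1\Big)dt-o(1).
\end{equation}
For the heat, Eq.~\eqref{balance} and $M=\tilde M+2\gamma\int v\cdot h\,dt$ give
\begin{equation}
\frac{\Q}N\ge\frac\theta\beta\,\gamma\int_0^\tau\big[(1-\delta)y^2-2\mu y\big]dt-g-o(1).
\end{equation}
Since $\W=E_\tau-E_0+\Q$,
\begin{equation}
\frac{\W}N\ge\frac{\theta^2-1}\beta-g+\frac{g\theta}{\beta}\min_{y>0}\Big[(1-\delta)\Big(y^2+\frac{2(1-\mu)}y\Big)-2\mu y-2(1-\mu)\Big]-o(1).
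\end{equation}
At $\delta=0$ the bracket is convex and stationary at $y=1$, where it equals $1-2\mu$. Its minimum is continuous in $\delta$. As $\theta(1-2\mu)-\beta=(\theta-1)(1-\mu)$, Eq.~\eqref{w2} shows that $\W/N\ge w-o(1)$.

For large $N$, the intersection of the events \eqref{events} has $\tilde P$-probability at least $\frac12$. Equation~\eqref{cost} then gives, for every protocol,
\begin{equation}
P\big(\W\ge N[w-o(1)]\big)\ge\tfrac12\,e^{-N[I(w)+o(1)]}.
\end{equation}
Applying this to a slightly larger $\lambda$, and using the continuity of $I$, proves the lower bound in Eq.~\eqref{LD+}.

\end{document}
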